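\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\holo}{\mathcal{O}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\enmo}{End}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\title[Embeddings of endomorphism semigroups]{Embeddings of the endomorphism semigroups of Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Holomorphic self-mapping, semigroup homomorphism, automatic continuity, Reinhardt domain}
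\subjclass[2020]{32Q02, 32E10, 20M20}

\begin{document}

\begin{abstract}
We classify the injective homomorphisms from the semigroup of holomorphic endomorphisms of a pseudoconvex Reinhardt domain in $\CC^n$ to that of a holomorphically separable manifold of dimension at most $n$. Each of them is induced by a holomorphic or anti-holomorphic open embedding, and we determine which embeddings occur. For a bounded domain in $\CC^n$, every homomorphism that does not identify all constant mappings is induced by a holomorphic or anti-holomorphic injection, provided that the target has dimension less than $2n$. Examples show that the dimension bounds are sharp.
\end{abstract}

\maketitle

\section{Introduction}

The holomorphic self-mappings of a complex manifold $X$ form a semigroup $\enmo(X)$ under composition, and Rubel asked how much of $X$ can be recovered from it. By an observation of Schreier \cite{Sch}, an isomorphism $\enmo(X)\to\enmo(Y)$ is the conjugation by a bijection $X\to Y$, so the task is to show that this bijection is (anti-)biholomorphic. We study homomorphisms that need not be surjective. They are not assumed to be continuous, nor to preserve the identity or the constant mappings. All complex manifolds are connected and second countable.

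\begin{definition}
A set-theoretic mapping $\varphi\colon X\to Y$ between complex manifolds is \textit{semi-conjugating} if for every $f\in\enmo(X)$ there is an $F\in\enmo(Y)$ with $F\circ\varphi=\varphi\circ f$. It \textit{induces} a homomorphism $\Phi\colon\enmo(X)\to\enmo(Y)$ if $\Phi(f)\circ\varphi=\varphi\circ f$ for all $f$.
\end{definition}

The isomorphism problem was solved by Hinkkanen \cite{Hin} for $\CC$, by Eremenko \cite{Ere} for Riemann surfaces with non-constant bounded holomorphic functions, by Merenkov \cite{Mer} for bounded domains in $\CC^n$, and by Buzzard and Merenkov \cite{BuM} for $\CC^n$. The last two papers also treat surjective homomorphisms. Andrist \cite{And} solved it for Stein spaces containing a properly embedded complex line.

The work closest to ours is that of Andrist and Zwonek \cite{AZ}. Their Theorem 1.4 states that an isomorphism between the endomorphism semigroups of two pseudoconvex Reinhardt domains in $\CC^2$ is induced by an (anti-)biholomorphic mapping. They obtain partial results in higher dimensions through Stein manifolds that retract to $\CC_\ast$. In all these results the mapping $\varphi$ is a bijection.

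Our main result holds in every dimension and requires only an injective homomorphism:

\begin{theorem}\label{thm-main}
Let $D\subset\CC^n$ be a Reinhardt domain which is pseudoconvex or, more generally, admits a non-constant bounded holomorphic function or a non-constant holomorphic mapping $\CC\to D$. Let $Y$ be a holomorphically separable manifold with $\dim Y\leq n$, and let $\Phi\colon\enmo(D)\to\enmo(Y)$ be an injective homomorphism of semigroups. Then $\dim Y=n$, and $\Phi$ is induced by a unique mapping $\varphi\colon D\to Y$. This mapping is a holomorphic or anti-holomorphic open embedding.
\end{theorem}

The embedding need not be onto: every endomorphism of the punctured disc $\DD_\ast$ extends to the unit disc $\DD$. The next theorem says exactly when this happens, and so completes the classification for pseudoconvex $D$.

\begin{theorem}\label{thm-image}
Let a pseudoconvex Reinhardt domain $D$ be embedded as an open subset of a holomorphically separable manifold $Y\neq D$. Every endomorphism of $D$ extends to an endomorphism of $Y$ if and only if the following conditions hold:
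\begin{enumerate}
\item $D$ is hyperbolic,
\item $Y\setminus D$ is a complex hypersurface,
\item every holomorphic mapping $\DD_\ast\to D$ extends to a holomorphic mapping $\DD\to Y$.
\end{enumerate}
\end{theorem}

The following consequence contains \cite[Theorem 1.4]{AZ}.

\begin{corollary}\label{cor-mutual}
Let $D_1\subset\CC^n$ and $D_2\subset\CC^m$ be pseudoconvex Reinhardt domains such that each of the semigroups $\enmo(D_1)$, $\enmo(D_2)$ embeds into the other. Then $n=m$, and both embeddings are isomorphisms induced by (anti-)biholomorphic mappings. In particular, every injective homomorphism of $\enmo(D_1)$ into itself is an automorphism.
\end{corollary}

Bounded holomorphic functions allow targets of larger dimension, and no symmetry is needed:

\begin{theorem}\label{thm-bounded}
Let $X$ be an $n$-dimensional complex manifold, let $q$ be the maximal rank of a bounded holomorphic mapping $X\to\CC^n$, and assume $q\geq1$. Let $\varphi\colon X\to Y$ be semi-conjugating.
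\begin{enumerate}
\item If $q=n$, then $\varphi$ is real-analytic.
\item Assume that $q=n$ or that $Y$ is holomorphically separable. If $\varphi$ is injective and $\dim Y<n+q$, then $\varphi$ is holomorphic or anti-holomorphic.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor-bounded}
Let $X\subset\CC^n$ be a bounded domain and let $Y$ be any complex manifold with $\dim Y<2n$. A homomorphism $\enmo(X)\to\enmo(Y)$ either sends all constant mappings to the same element, or it is injective and induced by an injective holomorphic or anti-holomorphic mapping.
\end{corollary}

In Section~\ref{sec-examples} we show that the bound $n+q$ is sharp and that no hypothesis of Theorem~\ref{thm-main} can be omitted. We do not classify the Reinhardt domains with neither a non-constant bounded holomorphic function nor a non-constant entire curve. They are not pseudoconvex, and they include the counterexamples of \cite{AZ}.

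\section{Semi-conjugating mappings along curves}

We write $\kappa_x$ for the constant endomorphism with value $x$. The first lemma is a variant of Schreier's.

\begin{lemma}\label{lem-orbit}
Let $\Phi\colon\enmo(X)\to\enmo(Y)$ be a homomorphism. For every $y\in Y$, the mapping $\varphi_y(x):=\Phi(\kappa_x)(y)$ induces $\Phi$.

Suppose that $\varphi$ induces $\Phi$ and that $\varphi(X)$ is a set of uniqueness for endomorphisms of $Y$. Then $\Phi(\id)=\id$, no other mapping induces $\Phi$, and $\varphi$ is injective if $\Phi$ is.
\end{lemma}

\begin{proof}
For the first claim, apply $\Phi$ to $f\circ\kappa_x=\kappa_{f(x)}$. For the second, note that $\Phi(\id)=\id$ and $\Phi(\kappa_x)=\kappa_{\varphi(x)}$ hold on $\varphi(X)$, hence on $Y$. This gives the claim on injectivity. If $\varphi'$ also induces $\Phi$, then $\varphi'(x)=\Phi(\kappa_x)(\varphi'(x))=\varphi(x)$.
\end{proof}

We use two ideas from earlier work. Representing functions by endomorphisms that factor through a curve is taken from Andrist \cite{And}. Deriving continuity from interpolation with values in a dense set goes back to Hinkkanen \cite{Hin}, see also \cite[Section 2]{AZ}. We need it in the following form.

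\begin{lemma}\label{lem-interpolation}
Let $b,b_1,b_2,\dots$ be distinct points of a disc $R\DD$. Let $O\subset\CC^n$ be a ball with centre $p$ and let $A\subset O$ be dense. Then there is a holomorphic $H\colon\CC\to\CC^n$ with $H(R\DD)\subset O$, $H(b)=p$ and $H(b_j)\in A$ for all $j$.
\end{lemma}

\begin{proof}
Let $r$ be the radius of $O$ and $Q_j(\zeta):=(\zeta-b)\prod_{i<j}(\zeta-b_i)$. We put $H:=p+\sum_{j\geq1}t_jQ_j$, where $t_j\in\CC^n$ and $|t_jQ_j|<2^{-j-1}r$ on $(R+j)\DD$. The value $H(b_j)$ depends only on $t_1,\dots,t_j$, and $Q_j(b_j)\neq0$. So the $t_j$ can be chosen successively such that $H(b_j)\in A$.
\end{proof}

From now on, $S$ stands for $\DD$ or $\CC$.

\begin{proposition}\label{prop-curve}
Let $\varphi\colon X\to Y$ be semi-conjugating. Let $\gamma\colon S\to X$ and $h\colon X\to S$ be holomorphic mappings such that $h\circ\gamma$ is not constant. Then $\varphi\circ\gamma$ is real-analytic.
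\end{proposition}

\begin{proof}
Put $c:=\varphi\circ\gamma$ and $k:=h\circ\gamma$. For $H\in\enmo(S)$ we have $\gamma\circ H\circ h\in\enmo(X)$, so there is an $F\in\enmo(Y)$ with
\begin{equation}\label{eq-basic}
c\circ H\circ k=F\circ c.
\end{equation}
Given $a,p\in S$, we may take $H(\zeta)=p+\lambda(\zeta-k(a))$ with small $\lambda\neq0$. Then $H\circ k$ is open, maps $a$ to $p$, and is locally biholomorphic at $a$ if $k'(a)\neq0$. Hence $c$ is continuous as soon as it is continuous at one point, and real-analytic as soon as it is so on a non-empty open set.

\smallskip
\textit{Step 1: Continuity.} Suppose that $c$ is nowhere continuous, and fix a metric on $Y$. The closed sets on which the oscillation of $c$ is at least $1/m$ cover $S$. By Baire's theorem, there are an $\varepsilon>0$ and a disc $O\subset S$, with centre $p$, on which the oscillation is at least $\varepsilon$. Then
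\[
A:=\{\zeta\in O:\operatorname{dist}(c(\zeta),c(p))\geq\varepsilon/3\}
\]
is dense in $O$.

The graph of $c$ over a disc on which $k$ is injective is an uncountable subset of the second countable space $S\times Y$, so it has a non-isolated point. Thus there are distinct points $a,a_1,a_2,\dots$ in this disc with $a_j\to a$ and $c(a_j)\to c(a)$. Lemma~\ref{lem-interpolation} gives an $H\in\enmo(S)$ with $H(k(a))=p$ and $H(k(a_j))\in A$. By \eqref{eq-basic},
\[
c(H(k(a_j)))=F(c(a_j))\longrightarrow F(c(a))=c(p).
\]
This contradicts the definition of $A$.

\smallskip
\textit{Step 2: A minimal submanifold.} Let $d$ be the least integer such that $c$ maps some non-empty open set $B\subset S$ into a $d$-dimensional locally closed complex submanifold $Z\subset Y$. If $d=0$, then $c$ is constant on an open set and we are done. Otherwise we shrink $B$ and $Z$ so that $k'\neq0$ on $B$ and $Z$ is identified with a ball in $\CC^d$. We claim:
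\begin{itemize}
\item[($\ast$)] If $V\subset Z$ is a domain, $B'\subset B$ is open and non-empty, $c(B')\subset V$, and $g\in\holo(V)$ vanishes on $c(B')$, then $g=0$.
\end{itemize}
Otherwise, choose $\zeta\in B'$ such that the order $\mu$ of $g$ at $c(\zeta)$ is minimal. All derivatives of $g$ of order $\mu-1$ vanish on $c(B')$, and one of them has a non-zero differential at $c(\zeta)$. Then $c$ maps a neighbourhood of $\zeta$ into a smooth hypersurface of $Z$, contrary to the choice of $d$.

\smallskip
\textit{Step 3: A continuous family.} Fix $a\in B$ and put $u(\zeta):=a+\lambda(k(\zeta)-k(a))$ with small $\lambda\neq0$. Choose small discs $B_1\subset B$ about $a$ and $T$ about $0$ with $u(B_1)+T\subset B$. For $t\in T$, equation \eqref{eq-basic} gives an $F_t\in\enmo(Y)$ with $F_t(c(\zeta))=c(u(\zeta)+t)$.

Let $V_m\subset Z$ be balls shrinking to $c(a)$. Apply ($\ast$) to the compositions of $F_t$ with local defining functions of $Z$ at $c(a+t)$. This shows that $F_t(V_m)\subset Z$ for some $m$ depending on $t$. By Baire's theorem there is one ball $V=V_m$ such that the parameters $t$ with $F_t(V)\subset Z$ are dense in a disc $T'\subset T$. Shrink $B_1$ so that $c(B_1)\subset V$. Montel's theorem and the continuity of $c$ give, for every $t\in T'$, a holomorphic $G_t\colon V\to\overline Z\subset\CC^d$ with
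\[
G_t(c(\zeta))=c(u(\zeta)+t),\quad\zeta\in B_1.
\]
By ($\ast$), $G_t$ is unique. By Montel's theorem again, it depends continuously on $t$.

Fix $t_0\in T'$ and let $\rho$ be the maximal rank of $G_{t_0}$. By ($\ast$), this rank is attained at $c(\zeta_0)$ for some $\zeta_0\in B_1$. So $G_{t_0}$ maps a neighbourhood of $c(\zeta_0)$ into a submanifold of dimension $\rho$. As $u$ is open, this submanifold contains the image under $c$ of an open set. Hence $\rho=d$.

\smallskip
\textit{Step 4: Smoothing.} We average, as in the regularity theory of transformation groups \cite{BoM}. Let $\chi\geq0$ be a smooth function of $t=t_1+it_2$ with integral $1$, supported so close to $t_0$ that $G:=\int G_t\,\chi(t)\,dt_1dt_2$ is biholomorphic near $c(\zeta_0)$. Put
\[
G^j:=-\int G_t\,\partial_j\chi(t)\,dt_1dt_2,\qquad v(w):=\int c(w+t)\,\chi(t)\,dt_1dt_2,
\]
where $j=1,2$ and $w\in u(B_1)$. The mapping $v$ is smooth, $v\circ u=G\circ c$, and $(\partial_jv)\circ u=G^j\circ c$. Therefore
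\[
\partial_jv=(G^j\circ G^{-1})(v),\quad j=1,2,
\]
near $w_0:=u(\zeta_0)$. So $s\mapsto v(w_0+s(w-w_0))$ solves an analytic ordinary differential equation that depends analytically on the parameter $w$. Hence $v$ is real-analytic near $w_0$, and $c=G^{-1}\circ v\circ u$ is real-analytic near $\zeta_0$.
\end{proof}

The next lemma produces the Cauchy--Riemann equations. Derivatives of mappings into $Y$ are taken in local holomorphic coordinates.

\begin{lemma}\label{lem-CR}
Let $\varphi\colon X\to Y$ be semi-conjugating. Let $\gamma\colon S\to X$, $h\colon X\to S$ and $\iota\colon U\to X$ be holomorphic, where $U\subset\CC^m$ is open. Assume that $c:=\varphi\circ\gamma$ and $\varphi\circ\iota$ are real-analytic. Let
\[
\Lambda=\sum_j\Bigl(v_j\frac{\partial}{\partial z_j}+w_j\frac{\partial}{\partial\bar z_j}\Bigr)
\]
be a complex tangent vector at $a\in U$ with $\Lambda(\varphi\circ\iota)=0$. If $\Lambda(h\circ\iota)\neq0$, then $c$ is anti-holomorphic. If $\Lambda(\overline{h\circ\iota})\neq0$, then $c$ is holomorphic.
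\end{lemma}

\begin{proof}
Put $k:=h\circ\iota$. For $p\in S$ and small $\lambda\in\CC$ there is an $F\in\enmo(Y)$ with $c(p+\lambda(k-k(a)))=F\circ\varphi\circ\iota$. Applying $\Lambda$ gives
\[
\lambda\,\Lambda(k)\,\frac{\partial c}{\partial\zeta}(p)+\bar\lambda\,\Lambda(\bar k)\,\frac{\partial c}{\partial\bar\zeta}(p)=0.
\]
Since $\lambda$ is arbitrary, both summands vanish.
\end{proof}

\section{Manifolds with bounded holomorphic functions}

We start with an elementary property of holomorphically separable targets.

\begin{lemma}\label{lem-hartogs}
Let $Y$ be holomorphically separable.
\begin{enumerate}
\item If $V\Subset Y$ is an open neighbourhood of $y$, there is a holomorphic $G\colon Y\to\CC^N$ with $G(y)=0$ and $|G|>1$ on $\partial V$.
\item Every separately holomorphic mapping $\psi$ from a polydisc to $Y$ is holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the compactness of $\partial V$. For (2), apply (1) to a coordinate ball $V$ about $y=\psi(x)$. By Hartogs's theorem $G\circ\psi$ is holomorphic, so $|G\circ\psi|<1$ on a polydisc about $x$. Each point of this polydisc is joined to $x$ by segments parallel to the coordinate axes. Along them $\psi$ is continuous and avoids $\partial V$. So $\psi$ maps the polydisc into $V$, and Hartogs's theorem applies again.
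\end{proof}

We shall use the following fact: a function on an open subset of $\RR^m$ that is real-analytic in each variable separately is real-analytic outside a closed nowhere dense set. This is a weak form of the results of Saint Raymond \cite{SR}, Siciak \cite{Sic} and B{\l}ocki \cite{Blo}.

\begin{lemma}\label{lem-generic}
Let $X$ admit a non-constant holomorphic function $h\colon X\to\DD$, and let $\varphi\colon X\to Y$ be semi-conjugating. Then $\varphi\circ\gamma$ is real-analytic for every holomorphic $\gamma\colon\DD\to X$, and $\varphi$ is real-analytic on a dense open subset of $X$.
\end{lemma}

\begin{proof}
Choose a holomorphic $\delta\colon\DD\to X$ such that $h\circ\delta$ is not constant. By Proposition~\ref{prop-curve}, $\varphi\circ\delta$ is real-analytic. For $H\in\enmo(\DD)$ there is an $F\in\enmo(Y)$ with
\[
(\varphi\circ\gamma)\circ(H\circ h\circ\delta)=F\circ\varphi\circ\delta.
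\]
We can choose $H$ so that $H\circ h\circ\delta$ maps some open set biholomorphically onto a neighbourhood of a given point of $\DD$. This proves the first claim.

Cover $Y$ by countably many compact sets $K_i$, each contained in a chart. By Baire's theorem, every non-empty open subset of $X$ contains a coordinate ball $O$ in which some $\varphi^{-1}(K_i)$ is dense. For $p\in O$, Lemma~\ref{lem-interpolation} gives a holomorphic $\gamma\colon\DD\to O$ with $\gamma(0)=p$ and $\varphi(\gamma(1/j))\in K_i$ for all $j\geq2$. Since $\varphi\circ\gamma$ is continuous, $\varphi(p)\in K_i$. Thus $\varphi$ maps $O$ into a chart. Its components are separately real-analytic on $O$ by the first claim, so they are real-analytic on a dense open subset of $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bounded}]
Let $h=(h_1,\dots,h_n)\colon X\to\DD^n$ be holomorphic of generic rank $q$. By Lemma~\ref{lem-generic}, there is a non-empty open set $U$ on which $h$ has rank $q$ and $\varphi$ is real-analytic.

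(1) Let $x\in U$ and $p\in X$. In a chart about $p$, the formula $f=p+\lambda(h-h(x))$ with small $\lambda\neq0$ defines an endomorphism of $X$. It maps a neighbourhood of $x$ biholomorphically onto a neighbourhood of $p$. There $\varphi=F\circ\varphi\circ f^{-1}$ is real-analytic.

(2) As $\varphi$ is injective, the rank theorem gives a point $x\in U$ at which $\varphi$ is an immersion. In local coordinates at $x$, let $K\subset\CC^n\times\CC^n$ be the kernel of the complex linear mapping
\[
(v,w)\longmapsto\sum_j\Bigl(v_j\frac{\partial\varphi}{\partial z_j}(x)+w_j\frac{\partial\varphi}{\partial\bar z_j}(x)\Bigr).
\]
Then $\dim_\CC K\geq2n-\dim Y>n-q$, and $K$ contains no non-zero vector $(v,\bar v)$.

The space $W:=\ker dh_x$ has dimension $n-q$. The vectors $(v,\bar v)$ with $v\in W$ form a real subspace of $W\times\overline W$ of half the dimension. So $K$ cannot be contained in $W\times\overline W$. Hence there are a complex tangent vector $\Lambda$ at $x$ and an index $j$ such that $\Lambda\varphi=0$, while $\Lambda h_j\neq0$ or $\Lambda\bar h_j\neq0$.

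By Lemma~\ref{lem-CR}, either $\varphi\circ\gamma$ is holomorphic for all holomorphic $\gamma\colon\DD\to X$, or it is anti-holomorphic for all of them. If $q=n$, the claim follows from (1). If $Y$ is holomorphically separable, it follows from Lemma~\ref{lem-hartogs}, applied to $Y$ or to its conjugate manifold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bounded}]
Assume that the homomorphism $\Phi$ does not identify all constant mappings. Then some $\varphi=\varphi_y$ from Lemma~\ref{lem-orbit} is not constant. We show that it is injective, arguing as in the proof of \cite[Theorem 2]{Mer}.

Suppose that $\varphi(x)=\varphi(x')$ with $x\neq x'$. For any $p\in X$ and any $p'$ close to $p$, there is an affine $f\in\enmo(X)$ with $f(x)=p$ and $f(x')=p'$. Hence $\varphi(p)=\varphi(p')$, so $\varphi$ is locally constant, a contradiction.

Therefore $\varphi$ is injective, and so is $\Phi$. Now apply Theorem~\ref{thm-bounded} with $q=n$.
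\end{proof}

\section{Domains containing an entire curve}

In the presence of an entire curve we construct a holomorphic left inverse of $\varphi$. Two lemmas are needed.

\begin{lemma}\label{lem-thin}
Let $V$ be a second countable reduced complex space of dimension less than $m$, not necessarily connected, and let $P\colon V\to\CC^m$ be holomorphic. Then $P(V)$ contains no non-empty totally real submanifold of real dimension $m$. In particular, it contains no ball.
\end{lemma}

\begin{proof}
Stratify $V$ by its singular loci and by the rank of $P$. This exhibits $P(V)$ as a countable union of locally closed complex submanifolds of dimension less than $m$. The tangent spaces of an $m$-dimensional totally real submanifold $M$ span $\CC^m$, so each of these submanifolds meets $M$ in a nowhere dense subset of $M$. Baire's theorem concludes the proof.
\end{proof}

\begin{lemma}\label{lem-continuation}
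Let $e\colon S\to\CC$ be holomorphic and non-constant. Let $V$ be a domain in a complex manifold $Y$ and let $u\colon V\to S$ be holomorphic. Assume that $e\circ H\circ u$ extends to a function $E_H\in\holo(Y)$ for every $H\in\enmo(S)$. Then $u$ extends to a holomorphic mapping $Y\to S$.
\end{lemma}

\begin{proof}
Taking $H(\zeta)=p+\lambda\zeta$ with $e'(p)\neq0$ and small $\lambda$, we see that the functions $e\circ H$ separate the points of $S$ and give a local coordinate at each point.

Let $\sigma\colon[0,1]\to Y$ be a path starting in $V$. Suppose that $u$ continues analytically along $\sigma|_{[0,1)}$ with values in $S$. The identities $E_H=e\circ H\circ u$ persist along the path. Let $s_j\to1$, and let $u_j$ be the value of the continuation at $\sigma(s_j)$.

Suppose that $(u_j)$ has no limit point in $S$. After passing to a subsequence, there is a $b\in\holo(S)$, bounded if $S=\DD$, such that $b(u_j)$ is alternately $0$ and $1$. For $S=\CC$ this is Weierstrass interpolation. For $S=\DD$, every sequence tending to the boundary has an interpolating subsequence \cite[Chapter VII]{Gar}. Take $H=\varepsilon b$ with $\varepsilon$ small and $e(\varepsilon)\neq e(0)$. Then $E_H(\sigma(s_j))$ does not converge, which is absurd.

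So we may assume that $u_j\to w\in S$. Choose $H$ such that $e\circ H$ has a local inverse $\iota$ at $w$. Then $\iota\circ E_H$ is holomorphic near $\sigma(1)$, and it coincides with the continuation of $u$ near $\sigma(s_j)$ for large $j$. Thus $u$ continues along every path. The continuation is single-valued, because the $E_H$ are single-valued and the functions $e\circ H$ separate points.
\end{proof}

\begin{proposition}\label{prop-inverse}
Let $D\subset\CC^n$ be a domain with a non-constant holomorphic mapping $\gamma\colon\CC\to D$. Let $Y$ be holomorphically separable with $\dim Y\leq n$, and let $\varphi\colon D\to Y$ be injective and semi-conjugating. Then $\dim Y=n$ and $\varphi(D)$ is a set of uniqueness for $\holo(Y)$. Moreover, after replacing $Y$ by its conjugate if necessary, there is a holomorphic $P\colon Y\to\CC^n$ with $P\circ\varphi=\id_D$.
\end{proposition}

\begin{proof}
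Let $h$ be a coordinate function such that $k:=h\circ\gamma$ is not constant. By Proposition~\ref{prop-curve}, the non-constant mapping $c:=\varphi\circ\gamma$ is real-analytic.

We first make an observation. Suppose that $g$ is holomorphic near $c(p)$ and $g(c(\zeta))=\zeta$ for $\zeta$ near $p$. Fix $x\in D$, and let $F_j\in\enmo(Y)$ correspond to the endomorphism $z\mapsto\gamma(p+z_j-x_j)$ of $D$. For a small ball $B$ about $x$, the functions $P_j:=g\circ F_j-p+x_j$ are holomorphic on an open set $V\supset\varphi(B)$, and
\begin{equation}\label{eq-local}
P_j(\varphi(z))=z_j,\quad z\in B,\ j=1,\dots,n.
\end{equation}
In the same way, a function $g$ with $g(c(\zeta))=\bar\zeta$ yields holomorphic functions near $\varphi(B)$ that take the values $\bar z_j$ at $\varphi(z)$.

Choose $p$ with $k'(p)\neq0$, and suppose that $\partial c/\partial\zeta$ and $\partial c/\partial\bar\zeta$ are linearly independent at $p$. Then $c(\zeta)=C(\zeta,\bar\zeta)$, where $C$ is a holomorphic immersion near $(p,\bar p)$. So functions $g$ of both kinds exist. We obtain a holomorphic mapping from an open subset of $Y$ to $\CC^{2n}$ whose image contains $\{(z,\bar z):z\in B\}$. This contradicts Lemma~\ref{lem-thin}.

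Hence the two derivatives are dependent at $p$. By Lemma~\ref{lem-CR} with $\iota=\gamma$, the mapping $c$ is holomorphic or anti-holomorphic. Conjugating $Y$ if necessary, we assume that it is holomorphic. Then $c$ is an immersion at some point, so \eqref{eq-local} holds for suitable $P_j$. Lemma~\ref{lem-thin} now gives $\dim Y=n$.

Cover $V$ by countably many coordinate balls $V_i\subset V$. For at least one of them, $\varphi(B)\cap V_i$ is a set of uniqueness for $\holo(V_i)$. Otherwise $(P_1,\dots,P_n)$ would map a countable union of hypersurfaces onto a set containing $B$, again contradicting Lemma~\ref{lem-thin}. In particular, $\varphi(D)$ is a set of uniqueness for $\holo(Y)$.

Choose $g_0\in\holo(Y)$ such that the entire function $e:=g_0\circ c$ is not constant. Fix $j$ and $H\in\enmo(\CC)$, and let $F\in\enmo(Y)$ correspond to $z\mapsto\gamma(H(z_j))$. Then
\begin{equation}\label{eq-global}
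g_0(F(\varphi(z)))=e(H(z_j)),\quad z\in D.
\end{equation}
By \eqref{eq-local}, we have $g_0\circ F=e\circ H\circ P_j$ on $\varphi(B)\cap V_i$, hence on $V_i$. By Lemma~\ref{lem-continuation}, $P_j|_{V_i}$ extends holomorphically to $Y$, and this identity then holds on $Y$. Comparing with \eqref{eq-global}, we get $e(H(P_j(\varphi(z))))=e(H(z_j))$ for all $H$ and all $z\in D$. Therefore $P_j(\varphi(z))=z_j$ on $D$.
\end{proof}

\section{Reinhardt domains}

\subsection{Notation and basic facts}
Let $\TT^n$ be the unit torus, and let $r_\omega(z):=\omega z=(\omega_1z_1,\dots,\omega_nz_n)$ for $\omega\in\TT^n$. Exponentials, logarithms and absolute values of vectors are taken coordinatewise in this section and the next. For a Reinhardt domain $D$ we put $D_\ast:=D\cap\CC_\ast^n$ and $\log D:=\{\log|z|:z\in D_\ast\}$.

If $D$ is pseudoconvex, then $\log D$ is convex. If, in addition, $D$ meets $\{z_j=0\}$, then $D$ is stable under multiplication of $z_j$ by any $\lambda\in\overline\DD$; see \cite{JP}. By a theorem of Zwonek \cite{Zwo}, a pseudoconvex Reinhardt domain either is hyperbolic and biholomorphic to a bounded Reinhardt domain, or contains a non-constant entire curve. This justifies the words ``more generally'' in Theorem~\ref{thm-main}.

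\subsection{Abstract torus actions}
A holomorphic left inverse does not by itself make $\varphi$ continuous, see Section~\ref{ex-reinhardt}. The rotations supply what is missing. The action in the next proposition is not assumed to be continuous.

\begin{proposition}\label{prop-torus}
Let $Y$ be a holomorphically separable manifold of dimension $n$, and let $P\colon Y\to\CC^n$ be holomorphic. Let $\omega\mapsto R_\omega$ be a group homomorphism $\TT^n\to\aut(Y)$ with $P\circ R_\omega=\omega P$. If $D\subset P(Y)$ is a Reinhardt domain, then $P\colon P^{-1}(D)\to D$ is biholomorphic.
\end{proposition}

\begin{proof}
As $P(Y)$ has interior points, $Y_\ast:=P^{-1}(\CC_\ast^n)$ is connected and dense, and the critical set of $P$ is a proper analytic subset of $Y$. The image of the critical set is invariant under rotations. The orbits of $\TT^n$ in $\CC_\ast^n$ are totally real of dimension $n$, so by Lemma~\ref{lem-thin} this image misses $\CC_\ast^n$. Thus $P$ is locally biholomorphic on $Y_\ast$.

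\smallskip
\textit{Step 1: A continuous action of $\RR^n$.} Let $\mathcal G$ be the group of all $A\in\aut(Y_\ast)$ such that $P\circ A=\omega(A)P$ for some $\omega(A)\in\TT^n$. In the compact-open topology it is a closed subgroup of the homeomorphism group of $Y_\ast$, hence a Polish group; see \cite{Are}. The homomorphism $\mathcal G\to\TT^n$, $A\mapsto\omega(A)$, is continuous and surjective. Any such homomorphism between Polish groups is open \cite[Theorem 1.2.6]{BK}.

Its kernel $\Gamma$ is discrete. Indeed, an element of $\Gamma$ close to the identity fixes a given point, because the fibres of $P|_{Y_\ast}$ are discrete. It is then the identity by the uniqueness of lifts. So $\mathcal G\to\TT^n$ is a covering, and there is a continuous homomorphism $\RR^n\ni\theta\mapsto A_\theta\in\mathcal G$ with $\omega(A_\theta)=e^{i\theta}$.

\smallskip
\textit{Step 2: The fibres of $P|_{Y_\ast}$ are orbits of $2\pi\ZZ^n$.} We use Bochner's tube theorem \cite[Theorem 2.5.10]{Hor}: a holomorphic function on the tube $C+i\RR^n$ over a domain $C\subset\RR^n$ extends to the tube over the convex hull of $C$. For related results on non-schlicht tubes, see \cite{Nog}.

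Let $y\in Y_\ast$ and $P(y)=e^w$ with $w=x_0+i\theta_0$. Let $\tau$ be the local lift of $\exp$ through $P$ with $\tau(w)=y$. For a small ball $B$ about $x_0$, the formula
\[
\sigma(x+i\theta):=A_{\theta-\theta_0}(\tau(x+i\theta_0))
\]
defines a continuous, hence holomorphic, lift $\sigma\colon B+i\RR^n\to Y_\ast$ of $\exp$. It satisfies $\sigma(w)=y$ and $\sigma(\,\cdot+i\theta)=A_\theta\circ\sigma$.

Now let $P(y')=P(y)$, and join $y$ to $y'$ by a path in $Y_\ast$. The image of this path under $P$ lifts through $\exp$ to a path from $w$ to $w'=w+2\pi i\nu$, where $\nu\in\ZZ^n$. By compactness we find lifts $\sigma_0,\dots,\sigma_m$ as above, over balls $B_0,\dots,B_m$, such that $\sigma_0(w)=y$, $\sigma_m(w')=y'$, and consecutive lifts agree near some point.

Let $g\in\holo(Y)$, and let $C_j$ be the convex hull of $B_0\cup\dots\cup B_j$. We claim that there is a holomorphic function $G$ on $C_j+i\RR^n$ that extends all of $g\circ\sigma_0,\dots,g\circ\sigma_j$. This is clear for $j=0$. If it holds for $j$, then $G$ and $g\circ\sigma_{j+1}$ agree near a point, hence on the whole tube over the convex set $C_j\cap B_{j+1}$. Together they define a function on the tube over $C_j\cup B_{j+1}$, and Bochner's theorem proves the claim for $j+1$. For $j=m$ we obtain
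\[
g(y')=G(w')=g(\sigma_0(w'))=g(A_{2\pi\nu}(y)).
\]
Since $g$ is arbitrary, $y'=A_{2\pi\nu}(y)$.

\smallskip
\textit{Step 3: $P$ is injective on $Y_\ast$.} By Step 2 and the uniqueness of lifts, every element of $\mathcal G$ equals some $A_\theta$. So $\mathcal G$ is abelian and divisible, and $\Gamma=\{A_{2\pi\nu}:\nu\in\ZZ^n\}$ is finitely generated. The homomorphism $A\mapsto A\circ R_{\omega(A)}^{-1}$ maps $\mathcal G$ onto $\Gamma$, so $\Gamma$ is also divisible. Hence $\Gamma$ is trivial. It follows that $P$ maps $Y_\ast$ biholomorphically onto a Reinhardt domain containing $D_\ast$, and that $R_{e^{i\theta}}=A_\theta$ on $Y_\ast$.

\smallskip
\textit{Step 4: The coordinate hyperplanes.} Every $g\in\holo(Y)$ now has a Laurent expansion $g=\sum_\alpha a_\alpha P^\alpha$ on $Y_\ast$, with
\[
a_\alpha P^\alpha=\int_{\TT^n}(g\circ R_\omega)\,\omega^{-\alpha}\,d\omega.
\]
The functions $g\circ R_\omega\in\holo(Y)$ are locally uniformly bounded on $Y_\ast$. Since $Y\setminus Y_\ast$ is a proper analytic subset, the maximum principle shows that they are locally uniformly bounded on $Y$. So $a_\alpha P^\alpha$ is bounded near every point of $Y$.

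If $D$ meets $\{z_j=0\}$, there is a $y\in Y$ such that $P_j(y)=0$ and all other coordinates of $P(y)$ are non-zero. Hence $a_\alpha=0$ whenever $\alpha_j<0$. Therefore $\sum a_\alpha z^\alpha$ converges to a function $G\in\holo(D)$, and $g=G\circ P$ on $P^{-1}(D)$ by density. Since $\holo(Y)$ separates points, $P$ is injective on $P^{-1}(D)$. It is thus a biholomorphism onto $D$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}

\begin{proof}
\textit{Case 1: There is a non-constant holomorphic $\gamma\colon\CC\to D$.} Take distinct points $p,p'\in\gamma(\CC)$. Since $\Phi(\kappa_p)\neq\Phi(\kappa_{p'})$, there is a $y\in Y$ such that $\varphi:=\varphi_y$ satisfies $\varphi(p)\neq\varphi(p')$. For any distinct $x,x'\in D$ there is an affine function $h$ such that $\gamma\circ h$ maps $x$ to $p$ and $x'$ to $p'$. Hence $\varphi(x)\neq\varphi(x')$, so $\varphi$ is injective.

By Proposition~\ref{prop-inverse}, $\dim Y=n$ and $\varphi(D)$ is a set of uniqueness for $\holo(Y)$. As $Y$ is holomorphically separable, it is also a set of uniqueness for endomorphisms. After conjugating $Y$ if necessary, we have a holomorphic $P\colon Y\to\CC^n$ with $P\circ\varphi=\id_D$.

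By Lemma~\ref{lem-orbit}, $\varphi$ is the only mapping inducing $\Phi$, and $\Phi(\id)=\id$. So $R_\omega:=\Phi(r_\omega)$ defines a homomorphism $\TT^n\to\aut(Y)$. The identity $P\circ R_\omega=\omega P$ holds on $\varphi(D)$, hence on $Y$. By Proposition~\ref{prop-torus}, $\varphi$ is the inverse of a biholomorphism $P^{-1}(D)\to D$.

\smallskip
\textit{Case 2: There is a non-constant bounded holomorphic function on $D$.} Let $Q\subset D_\ast$ be countable and dense. For $z\in Q$ and $\omega\in\TT^n\setminus\{1\}$ of finite order, the endomorphisms $\Phi(\kappa_{\omega z})$ and $\Phi(\kappa_z)$ are different. So they agree only on a closed nowhere dense set. By Baire's theorem there is a $y\in Y$ such that $\varphi:=\varphi_y$ satisfies
\begin{equation}\label{eq-torsion}
\varphi(\omega z)\neq\varphi(z)\quad\text{for all such $z$ and $\omega$}.
\end{equation}

By Lemma~\ref{lem-generic}, $\varphi$ is real-analytic near some $z\in Q$. Put $o(\theta):=\varphi(e^{i\theta}z)$ for $\theta\in\RR^n$. Since $o(\theta+\theta')=\Phi(r_{e^{i\theta'}})(o(\theta))$, the mapping $o$ is real-analytic on $\RR^n$.

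Suppose that $\sum_j(\xi_j+i\eta_j)\,\partial o/\partial\theta_j=0$ at $\theta=0$, where $\xi,\eta\in\RR^n$ are not both zero. By the same identity, this relation holds for all $\theta$. Then $s+it\mapsto o(s\xi+t\eta)$ is holomorphic on $\CC$ and takes values in a compact subset of $Y$. It is therefore constant. So $\varphi(\omega z)=\varphi(z)$ for all $\omega$ in the closure of the group $\{e^{i(s\xi+t\eta)}\}$. This closure is a torus of positive dimension, which contradicts \eqref{eq-torsion}.

Thus the $n$ partial derivatives of $o$ at $0$ are linearly independent over $\CC$. Hence $\dim Y=n$, and $\varphi(D)$ contains a totally real submanifold of dimension $n$. This is a set of uniqueness. By Lemma~\ref{lem-orbit}, $\varphi$ is injective and is the only mapping inducing $\Phi$. By Theorem~\ref{thm-bounded}, it is holomorphic or anti-holomorphic. Since the dimensions agree, it is an open embedding.
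\end{proof}

\subsection{The image of the embedding}

\begin{proof}[Proof of Theorem~\ref{thm-image}]
Assume first that all endomorphisms of $D$ extend to $Y$. We begin with an observation. Let $\gamma\colon S\to D$ be holomorphic and non-constant, and choose $g\in\holo(Y)$ such that $e:=g\circ\gamma$ is not constant. For a holomorphic $u\colon D\to S$ and $H\in\enmo(S)$, the endomorphism $\gamma\circ H\circ u$ extends to $Y$, and hence so does $e\circ H\circ u$. By Lemma~\ref{lem-continuation}, $u$ extends to a holomorphic mapping $Y\to S$.

If $D$ were not hyperbolic, we could take $S=\CC$, and every holomorphic function on $D$ would extend to $Y$. This is impossible, since $D$ is holomorphically convex and has a boundary point in $Y$. So (1) holds, and we may assume that $D$ is a bounded Reinhardt domain.

Taking $S=\DD$, we see that every bounded holomorphic function on $D$ extends to $Y$ with the same bound. Let $P\colon Y\to\CC^n$ extend the coordinate functions, and put $Y_\ast:=P^{-1}(\CC_\ast^n)$ and $\Omega:=\log D$. We claim that
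\begin{equation}\label{eq-hull}
\log|P|\in\overline\Omega\quad\text{on }Y_\ast.
\end{equation}
The support function $s(a):=\sup_{x\in\Omega}\langle a,x\rangle$ is convex and finite on $[0,\infty)^n$. If $x\notin\overline\Omega$, there is an $a$ with $s(a)<\langle a,x\rangle$. The inequality persists when $a$ is moved slightly towards a point of $(0,\infty)^n$. We may therefore assume that $a$ lies in the interior of $\{s<\infty\}$, where $s$ is continuous, and then that $a\in\ZZ^n$. The monomial $z^a$ is bounded by $e^{s(a)}$ on $D_\ast$. It extends to $D$ and then to $Y$ with the same bound, and the extension equals $P^a$ on $Y_\ast$. So $\log|P|$ omits the value $x$, which proves \eqref{eq-hull}.

Let $J$ be the set of indices $j$ such that $D$ does not meet $\{z_j=0\}$. Put $h:=\prod_{j\in J}P_j$ and $\Sigma:=h^{-1}(0)$. Then $D$ is contained in the connected set $Y\setminus\Sigma$. Suppose that the two sets differ. Then $D$ has a boundary point $y\in Y\setminus\Sigma$. The point $z:=P(y)$ is not in $D$, for otherwise a sequence in $D$ converging to $y$ would also converge to $z$, giving $y=z\in D$.

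Let $I:=\{j:z_j\neq0\}$, so that $I\supset J$. The domain $D$ is stable under rotations and under setting the coordinates outside $I$ equal to zero. Since $z\notin D$, it follows that $I\neq\emptyset$ and that $(\log|z_j|)_{j\in I}$ does not lie in the projection of $\Omega$ to $\RR^I$. This projection is open and convex. So there is an $a\in\RR^I$ with
\[
\sum_{j\in I}a_jx_j<\sum_{j\in I}a_j\log|z_j|\quad\text{for all }x\in\Omega.
\]
The function $\sum_{j\in I}a_j\log|P_j|$ is pluriharmonic near $y$. By \eqref{eq-hull} it has a local maximum at $y$, so it is constant near $y$. But it is strictly smaller on $D_\ast$, which accumulates at $y$. This contradiction shows that $Y\setminus D=\Sigma$, which gives (2).

After scaling, $h$ maps $Y$ to $\DD$. Choose a holomorphic $\delta\colon\DD\to Y$ with $\delta^{-1}(\Sigma)=\{0\}$. Let $\eta\colon\DD_\ast\to D$ be holomorphic. The endomorphism $\eta\circ h$ of $D$ extends to some $F\in\enmo(Y)$, and $\eta\circ h\circ\delta=F\circ\delta$ on $\DD_\ast$. Since $h\circ\delta$ is open and vanishes at $0$, the mapping $\eta$ has the limit $F(\delta(0))$ at $0$. This proves (3).

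Conversely, assume (2) and (3). Let $\Sigma:=Y\setminus D$, $f\in\enmo(D)$ and $g\in\holo(Y)$. Near a regular point of $\Sigma$, choose coordinates in which $\Sigma=\{w_n=0\}$. By (3), $g\circ f$ extends over each disc in the $w_n$-direction, so its Laurent series in $w_n$ has no negative powers. Thus $g\circ f$ extends over the regular part of $\Sigma$, and then to $Y$ by Riemann's second extension theorem.

Let $y\in\Sigma$, and choose a holomorphic $\delta\colon\DD\to Y$ with $\delta(0)=y$ and $\delta^{-1}(\Sigma)=\{0\}$. By (3), $f\circ\delta$ has a limit $y'\in Y$ at $0$. Apply Lemma~\ref{lem-hartogs}(1) to a small coordinate ball $V$ about $y'$. The extension of $G\circ f$ vanishes at $y$, so its norm is less than $1$ on a connected neighbourhood $N$ of $y$. The connected set $f(N\setminus\Sigma)$ meets $V$ and avoids $\partial V$, so it lies in $V$. By Riemann's extension theorem, $f$ extends to a holomorphic mapping $N\to Y$. Hence $f$ extends to an endomorphism of $Y$.
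\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-mutual}]
Theorem~\ref{thm-main} gives $n=m$ and (anti-)holomorphic open embeddings $D_1\to D_2$ and $D_2\to D_1$ that induce the given homomorphisms. We compare first Betti numbers. They are finite, because $\pi_1(D_j)$ is a quotient of $\ZZ^n$.

Let $D\subsetneq Y$ be as in Theorem~\ref{thm-image}, with $h$ and $\delta$ as in the first half of its proof. The homomorphism $H_1(D;\QQ)\to H_1(Y;\QQ)$ is onto, since $Y\setminus D$ is a hypersurface. The loop $t\mapsto\delta(e^{it}/2)$ lies in its kernel. This loop is non-zero in $H_1(D;\QQ)$, because $h$ has non-zero winding number along it. So $b_1(Y)<b_1(D)$.

Consequently $b_1(D_2)\leq b_1(D_1)\leq b_1(D_2)$, and one of the inequalities is strict unless both embeddings are onto. Hence they are onto, and the homomorphisms are the conjugations by them.
\end{proof}

\section{Counterexamples}\label{sec-examples}

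Each homomorphism below maps constants to constants. It is therefore induced by only one mapping.

\subsection{The dimension and the injectivity}
Let $X=\DD^q\times\CC^{n-q}$ with $1\leq q\leq n$. By Liouville's theorem, every endomorphism of $X$ has the form $f(z,w)=(f_1(z),f_2(z,w))$. Put $f_1^\ast(\zeta):=\overline{f_1(\bar\zeta)}$. Then $f\mapsto f\times f_1^\ast$ is an injective homomorphism $\enmo(X)\to\enmo(X\times\DD^q)$. It is induced by $(z,w)\mapsto(z,w,\bar z)$, which is neither holomorphic nor anti-holomorphic. So the bound $n+q$ in Theorem~\ref{thm-bounded} is sharp for all $n$ and $q$. The cases $q=1$ and $q=n$ show that the bounds in Theorem~\ref{thm-main} and Corollary~\ref{cor-bounded} are sharp.

For $n=2$ and $q=1$, the homomorphism $f\mapsto f_1\times f_1^\ast$ into $\enmo(\DD^2)$ is induced by $(z,w)\mapsto(z,\bar z)$. So injectivity cannot be omitted from Theorem~\ref{thm-main}, even if not all constants are identified.

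\subsection{The Reinhardt property}\label{ex-reinhardt}
Let $A\subset\CC$ be a generic set of four points containing $0$, so that no M\"obius transformation other than the identity preserves $A\cup\{\infty\}$. Put $R:=\CC\setminus A$. A non-constant endomorphism of $R$ is rational by Picard's theorem and has degree one by the Riemann--Hurwitz formula. It is therefore the identity. Plane domains with this property already appear in \cite{Hin}. By Picard's theorem, every endomorphism of $\CC\times R$ is of the form $f(z,w)=(a(z,w),b(w))$, where $b$ is the identity or a constant.

Let $R':=\{w:w^2\in R\}$, and let $s\colon R\to R'$ be any choice of a square root. Define $\Phi(f)\in\enmo(\CC\times R')$ by
\[
\Phi(f)(z,w):=\begin{cases}(a(z,w^2),w)&\text{if }b=\id,\\ (a(z,w^2),s(w_0))&\text{if }b\equiv w_0.\end{cases}
\]
This is an injective homomorphism between the endomorphism semigroups of two pseudoconvex domains in $\CC^2$, both containing complex lines. It is induced by $(z,w)\mapsto(z,s(w))$, which is not continuous.

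\subsection{Holomorphic separability}
Let $v=(1,\tau,\tau^2)$ with $\tau\in\RR$ transcendental, and let $L\colon\RR^3\to\RR^2$ be linear with kernel $\RR v$. Let $\Delta\subset\RR^2$ be an open triangle. Put $\ell(z):=L(\log|z|)$ and consider the pseudoconvex Reinhardt domain
\[
D:=\{z\in\CC_\ast^3:\ell(z)\in\Delta\}.
\]
We claim that for every $f\in\enmo(D)$, either $\ell\circ f=\ell$ or $\ell\circ f$ is constant. The argument follows the treatment of irrational strips in \cite[Section 5]{AZ}.

The mapping $\ell\circ f$ is bounded and pluriharmonic, hence constant on the curves $\zeta\mapsto e^{\zeta v}z$. By Kronecker's theorem it is invariant under rotations. Each component of $f$ is a monomial times an exponential. So averaging over $\TT^3$ gives $\ell(f(z))=L(M\log|z|+b)$ with an integer matrix $M$ and $b\in\RR^3$. Boundedness forces $Mv\in\RR v$. Since $\tau$ is transcendental, $M$ is an integer multiple $m$ of the identity. The mapping $x\mapsto mx+Lb$ sends the triangle $\Delta$ into itself. Hence $m=0$, or $m=1$ and $Lb=0$. This proves the claim.

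Let $\varpi\colon N\to\Delta$ be a surjective, non-injective local homeomorphism from a connected surface. For instance, identify $\Delta$ topologically with $\CC$ and take $p\mapsto p^3-3p$ on $\CC\setminus\{\pm1\}$. Let $s\colon\Delta\to N$ be any section of $\varpi$. It is discontinuous, because the image of a continuous section would be open and closed. The space
\[
Y:=\{(p,z)\in N\times D:\varpi(p)=\ell(z)\}
\]
is connected. The local homeomorphism $Y\to D$ makes it a complex manifold of dimension $3$. Put
\[
\Phi(f)(p,z):=\begin{cases}(p,f(z))&\text{if }\ell\circ f=\ell,\\ (s(x),f(z))&\text{if }\ell\circ f\equiv x.\end{cases}
\]
Then $\Phi\colon\enmo(D)\to\enmo(Y)$ is an injective homomorphism. It is induced by the discontinuous mapping $z\mapsto(s(\ell(z)),z)$.

\subsection{Reinhardt domains with few endomorphisms}
By \cite[Theorem 7.1]{AZ}, there are non-pseudoconvex Reinhardt domains $D\subset\CC^2$ whose only endomorphisms are rotations and constants. Apply a discontinuous automorphism of the group $\TT$ to the argument of each non-zero coordinate. This gives a discontinuous bijection of $D$ that induces an automorphism of $\enmo(D)$. So Theorem~\ref{thm-main} does not hold for all Reinhardt domains.

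\end{document}
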